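\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sN}{{\mathsf N}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\tS}{\widetilde{\mathsf S}}
\newcommand{\OK}{{\mathcal O_K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
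\newcommand{\Aff}{{\mathbb A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Occult period maps at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of cubic threefolds and of nonhyperelliptic curves of genus three and four are open subsets of complex ball quotients. Each ball quotient has a model, as a moduli space of abelian varieties, over the Eisenstein or Gaussian integers. We compare the two integral structures at all primes. Away from the ramified prime, the period map is an isomorphism of stacks onto the complement of a special divisor. At the ramified prime it does not extend as a morphism of stacks. After a supersingular special cycle is blown up, it still gives an open immersion of coarse spaces on the locus where the defining equation has nondegenerate critical points, and we describe the image.
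\end{abstract}

\maketitle

\section{Introduction}

A period map is defined by integrals, but its source and target are often moduli stacks over a ring of integers, and one may ask what becomes of it modulo each prime. For curves of genus $g$ the Jacobian answers the question: the Torelli map is defined over $\Z$ and is injective on geometric points in every characteristic. The question is harder for the \emph{occult} period maps of Kudla and Rapoport \cite{KR}. There the periods belong to an auxiliary variety, and the abelian variety which records them is constructed by Hodge theory.

Genus four is typical. Kond\=o \cite{K4} attaches to a nonhyperelliptic curve the triple cover of its canonical quadric, branched along the curve. The periods of this K3 surface identify the coarse moduli space with the complement of a divisor in a nine-dimensional ball quotient. There are parallel theorems for plane quartics \cite{K3} and for cubic threefolds \cite{ACT,LS}. In each of these three cases the variety is a divisor $\{F=0\}$ in a smooth variety $P$, and the auxiliary variety is the cyclic cover $w^m=F$, with $m=3$ or $4$. Put $K=\Q(\zeta_m)$. We write $\sN$ for the moduli stack of the varieties; in genus four it carries an extra involution along the locus of curves on a quadric cone (\S\ref{ss:stacks}). We write $\sS$ for the model of the ball quotient over $\OK$, and $Z\subset\sS$ for the locus where the abelian variety has a CM elliptic factor of a specified kind (\S\ref{ss:roots}).

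Kudla and Rapoport show that the period map descends to $K$, and conjecture that it extends over $\OK[1/m]$. For the two families of curves, Achter \cite[Props.~7.4 and 7.7]{A} constructs a stack of K3 surfaces over $\OK[1/2m]$ together with two morphisms. The first goes to the moduli stack of curves and induces an isomorphism of coarse spaces. The second goes to the Shimura variety and is an open immersion \emph{on complex points}. He conjectures that the complement of the image is a special cycle integrally as well \cite[Rem.~5.4]{A}. Our goal is to obtain such a pair of morphisms with no prime inverted, the second being an open immersion of stacks with a known image. We begin with the unramified primes.

\begin{thmA}
For cubic threefolds and for nonhyperelliptic curves of genus three and four, the occult period map extends to an isomorphism of stacks $\sN\xrightarrow{\sim}\sS\smallsetminus Z$ over $\OK[1/m]$.
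\end{thmA}

In \cite[Rem.~7.5]{A} the extension conjecture is worded over the whole of $\OK$. In that form it is false.

\begin{propB}
Let $K'/K$ be finite. The period map does not extend to a morphism of stacks $\mathsf U\to\sS$ on any open substack $\mathsf U\subset\sN_{\cO_{K'}}$ which contains a point of characteristic $p\mid m$.
\end{propB}

There is nevertheless a positive statement. In characteristic $p\mid m$ the differential $dF$ is a well-defined section of $\Omega^1_P(m)$. Call a point of $\sN$ of characteristic $p$ \emph{Morse} if the zero scheme of $dF$ is finite and reduced. Let $\sN^\circ\subset \sN$ be the open substack obtained by deleting the points of characteristic $p$ which are not Morse; its complement has codimension at least two. On the other side, let $E$ be the elliptic curve with complex multiplication by $\OK$. The abelian varieties whose polarization is pulled back along an $\OK$-linear isogeny to a power of $E$ form a special cycle in $\sS$, which lies in the supersingular locus in characteristic $p$. Let $\tS$ be the normalized blowup of this cycle (\S\ref{ss:roots}). Let $\tS^{\rm sm}$ be its smooth locus over $\OK$, and let $\overline Z$ be the closure of $Z_K$ in $\tS$.

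\begin{thmC}
In each of the three cases there is a diagram of stacks over $\OK$
\[
\xymatrix{\sR\ar[r]^\kappa\ar[d]^\tau&\sN^\circ\\ \tS}
\]
in which $\sR$ is smooth over $\OK$, $\tau$ is an open immersion, and $\kappa$ induces an isomorphism of coarse moduli spaces. Over $\OK[1/m]$ the map $\kappa$ is an isomorphism and $\tau\kappa^{-1}$ is the period map. At the ramified prime, the fiber of $\sR$ lies in the exceptional divisor and is a whole connected component of the fiber of $\tS^{\rm sm}\smallsetminus\overline Z$.
\end{thmC}

In particular, if a variety has Morse reduction at the ramified prime, then its abelian variety has potentially good, supersingular reduction there.

Theorem A rests on the fact that each family has a degenerate member over $\Z$ with as many nodes as there are moduli. Near this member the branches of $Z$ provide local coordinates in all characteristics at once. For Theorem C, the cohomology of $w^m=F$ is concentrated at the critical points of $F$, and wild inertia acts on it through reflections. These reflections produce the isogeny to a power of $E$, and the $m$th roots of the critical values turn out to be coordinates on the blowup.

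The closest earlier result is for the fourth example of \cite{KR}, cubic surfaces, where the abelian variety is an intermediate Jacobian. Achter \cite{A14} uses Prym varieties to prove an analogue of Theorem A in that case over $\Z[\zeta_3,1/6]$, and Ciurca \cite{Ci} extends the Prym construction to characteristic two. We do not treat cubic surfaces, or the remaining examples of \cite{A}. Nor do we determine the reduction of the abelian variety at points which are not Morse; see Remark \ref{rem:nonmorse}.

\section{Three families of varieties}

\subsection{Notation}
The numerical data are as follows.
\[
\begin{array}{l|ccccc}
&P_0&d=\dim P_0&m&n&\deg\lambda\\ \hline
\text{cubic threefolds}&\PP^4&4&3&11&3^{10}\\
\text{genus three}&\PP^2&2&4&7&2^6\\
\text{genus four}&\PP^1\times\PP^1&2&3&10&3^8
\end{array}
\]
On the quadric, $\cO(1)$ is the hyperplane bundle. In each case $\omega_{P_0}=\cO(-\nu)$ with $\nu=md/2-1$. Put $\zeta=\zeta_m$, $\pi=1-\zeta$ and $\delta=\zeta-\bar\zeta$. Thus $(\delta)=(\pi)$ if $m=3$, and $(\delta)=(\pi^2)=(2)$ if $m=4$.

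When a prime of $\OK$ has been fixed, $p$ is its residue characteristic, $W$ is the completed strict henselization of $\OK$ there, and $k$ is the residue field of $W$. We fix a prime $\ell\ge5$, different from $p$ and inert in $K$. Local rings of a stack are those of an \'etale chart at a geometric point.

\subsection{Moduli stacks}\label{ss:stacks}
In the first two cases, $\sN$ is the stack of smooth hypersurfaces of degree $m$ in $P=P_0$, and $B$ is the scheme of their equations $F$. This stack is separated and Deligne--Mumford \cite{Be}. Its coarse space is affine, being the quotient of a discriminant complement by a reductive group.

Let $\sN_4$ be the stack of nonhyperelliptic curves of genus four, and let $\sH\to\sN_4$ be the relative scheme $W^1_3$ of trigonal pencils. It is finite of generic degree two and has the involution $\cL\mapsto\omega\otimes\cL^{-1}$. In genus four we put $\sN=[\sH/(\Z/2)]$. Let $B$ be the scheme of pairs $(\mu,F)$, where $\mu$ is a $2\times2$ matrix of linear forms on $\PP^3$, $F$ is a cubic form, and $\{\det\mu=F=0\}$ is a smooth curve. A point of $B$ is obtained from a point of $\sH$ by choosing a cubic equation and bases of $H^0(\cL)$, $H^0(\omega\otimes\cL^{-1})$ and $H^0(\omega)$; the matrix $\mu$ is the multiplication table. So $B\to\sH$ is smooth and surjective, and $\sH$ is smooth. The map $\sN\to\sN_4$ induces an isomorphism of coarse spaces, and it is an isomorphism away from the curves on quadric cones. We put
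\[
P=\{(x,v)\in\PP^3\times\PP^1:\mu(x)v=0\}.
\]
This is a $\PP^1$-bundle over $\PP^1$. It is the quadric if that is smooth, and the minimal resolution of the cone otherwise.

In all cases $B$ is open in an affine space. Hence $\sN$ is smooth over $\OK$, with geometrically irreducible fibers of dimension $n-1$. Over $B$ we have the smooth divisor $X=\{F=0\}\subset P$, with $F\in H^0(P,\cO(m))$, and the cyclic cover $Y\colon w^m=F$ of $P$. Where $m$ is invertible, $Y$ is a smooth cubic fourfold or a K3 surface.

\begin{lemma}\label{lem:purity}
Let $T$ be a regular $\OK$-scheme and let $U\subset T$ be open, with complement of codimension at least two. Then every morphism $U\to\sN$ extends to $T$.
\end{lemma}

\begin{proof}
Extensions are unique up to unique isomorphism, so we may assume that $T$ is strictly henselian local. For hypersurfaces, the map to the affine coarse space extends. The pullback of $\sN$ to $T$ has the form $[T'/H]$, with $T'$ finite over $T$ and $H$ a finite group. A section over $U$ is an $H$-torsor with an equivariant map to $T'$. The torsor is trivial by Zariski--Nagata purity, and the map extends by normality.

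In genus four, the map lifts to $\sH$ by the same purity theorem. A smooth proper curve of genus at least two over $U$ extends to one over $T$ \cite{MB}; call the extension $X$. It has a section and is regular, so the pencil comes from a line bundle $\cL$ on $X$. By semicontinuity and Clifford's theorem, $h^0(\cL)=2$ on every fiber. The base locus of $\cL$ is therefore finite over $T$ and is cut out in $X$ by two equations. If it were nonempty, its image would have codimension at most one and would meet $U$. So it is empty. Finally, a curve of genus four with a base point free $g^1_3$ is not hyperelliptic.
\end{proof}

\subsection{Lattices}
We recall some facts from \cite[\S\S6--8]{KR}. Over $\CC$, let $L\subset H^d(Y,\Z)$ be the sublattice on which the covering group acts through its faithful characters. It is an $\OK$-module of rank $n$. It has a Hermitian form $h$ of signature $(n-1,1)$, with $h(x,x)=\pm\frac12\pi\bar\pi\,(x,x)$. Let $\Lambda$ be the lattice whose dual is $\Lambda^\vee=\pi^{-1}L$. Then $\pi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Let $\Gamma$ be the unitary group of $\Lambda$, and $\mathbb B$ its ball of negative lines.

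\section{Shimura varieties}

\subsection{Integral models}
For an abelian scheme $A$ we write $H(A)$ for its first de Rham homology, and $\Fil(A)$ for the kernel of $H(A)\to\Lie A$. Consider the stack over $\OK$ of abelian schemes $A$ of dimension $n$, with an action $\iota$ of $\OK$ and a polarization $\lambda$ of the degree in the table. We require that the Rosati involution induce conjugation, that $\ker\lambda\subset A[\pi]$, and that $\iota(a)$ have characteristic polynomial $(t-a)^{n-1}(t-\bar a)$ on $\Lie A$. We give $A^\vee$ the action for which $\lambda$ is $\OK$-linear. On $H$ and on $\Lie$ we use the operators
\[
\eps=\iota(\zeta)-\zeta,\qquad\bar\eps=\iota(\zeta)-\bar\zeta .
\]

The complex fiber of this stack has $[\Gamma\backslash\mathbb B]$ as a connected component, defined over $K$ \cite[\S\S3, 9]{KR}. Let $\sM$ be the closure of that component, and let $\sS$ be the rigidification of $\sM$ along the scalars $\cO_K^\times$. If $\sM_\ell$ is the scheme classifying points of $\sM$ with an $\OK/\ell$-basis of $A[\ell]$, then
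\[
\sS[1/\ell]=[\sM_\ell/(\GL_n(\OK/\ell)/\cO_K^\times)].
\]
A map from a strictly henselian local scheme to $\sS$ lifts to $\sM$. Over $\OK[1/m]$ the stack $\sS$ is smooth, and its geometric fibers are irreducible of dimension $n-1$ \cite[Thm.~6.4.1.1, Cor.~6.4.1.2]{Lan}.

\subsection{Special cycles}\label{ss:roots}
Let $E/W$ be the elliptic curve with an action of $\OK$ inducing the structure map on $\Lie E$. It exists and is unique, over $W$ and over any algebraically closed field, because the stack of such curves is proper and \'etale over $\OK$ (see \cite{Ho}) and $K$ has class number one. The module $H(E)$ is free of rank one over $\OK\otimes W$, and $\Fil(E)=\eps H(E)$.

For $\OK$-linear maps $y,y'\colon E\to A^\vee$, put $h(y,y')=y'^\vee\lambda^{-1}y\in\pi^{-1}\OK$. A \emph{root} of $A$ is such a map with $h(y,y)=1$. A \emph{frame} is an $n$-tuple $\alpha=(y_1,\dots,y_n)$ of orthogonal roots; equivalently, it is an $\OK$-linear isogeny $\alpha\colon E^n\to A^\vee$ with $\alpha\alpha^\vee=\lambda$. Roots and frames are classified by finite unramified stacks over $\sM_W$. Let $Z\subset\sS$ be the closed set of geometric points which have a root. Over $\CC$ it is the image of the hyperplanes $y^\perp\subset\mathbb B$, for $y\in\Lambda^\vee$ with $h(y,y)=1$.

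Let $A$ be defined over a noetherian strictly henselian local ring $(S,\fm)$. If $y$ is a root of the closed fiber, there is a smallest ideal $I(y)$ modulo which $y$ lifts. For a frame, put $I(\alpha)=\sum I(y_i)$. The product of the $I(\alpha)$ over all frames of the closed fiber is the Fitting ideal of the scheme of frames. It does not depend on the choice of $E$, and defines an ideal sheaf on $\sS$. We let $\tS$ be the normalization of the blowup of this sheaf. By the next lemma, $\tS=\sS$ over $\OK[1/m]$.

\begin{lemma}\label{lem:trace}
If $A\in\sM(S)$ has a frame over $S$, then $\delta=0$ in $S$.
\end{lemma}

\begin{proof}
Put $\alpha'=(\pi\lambda^{-1})\alpha\colon E^n\to A$. Both $\alpha'\alpha^\vee$ and $\alpha^\vee\alpha'$ equal $\iota(\pi)$, and they have the same trace on Lie algebras. Thus $(n-1)\pi+\bar\pi=n\pi$.
\end{proof}

\begin{lemma}\label{lem:principal}
If $\eps\Lie A^\vee$ lies in a direct summand of rank one, then $I(y)$ is principal for every root $y$. This applies whenever $m$ is invertible.
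\end{lemma}

\begin{proof}
This is the usual argument for special divisors, as in \cite{Ho}. Put $I=I(y)$. By Grothendieck--Messing theory, the obstruction to lifting $y$ from $S/I$ to $S/\fm I$ is the image of a generator of $\Fil(E)=\eps H(E)$ in $\Lie A^\vee/\fm I$. Its coordinates generate $I/\fm I$, and it lies in the given summand. Now apply Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:reflection}
Let $(A,\iota,\lambda)$ be a polarized $\OK$-abelian variety with $\ker\lambda\subset A[\pi]$, over an algebraically closed field of characteristic $p\mid m$. Let $e$ be a self-adjoint $K$-linear idempotent in $\operatorname{End}(A)\otimes\Q$ whose image is an elliptic curve. If $\pi e$ is an endomorphism, then $e=\lambda^{-1}yy^\vee$ for some root $y$.
\end{lemma}

\begin{proof}
Let $x\colon E\to A$ and $y\colon E\to A^\vee$ be $\OK$-linear closed immersions onto the images of $e$ and $\lambda e$. Since $\lambda$ and $\pi\lambda^{-1}$ are both homomorphisms, $\lambda x=yb$ for some $b\in\OK$ dividing $\pi$. The kernel of $y^\vee$ is the abelian subvariety killed by $e$, so $\pi e=xay^\vee$ for some $a\in\OK$. Composing with $y^\vee$ gives $\pi=(y^\vee x)a$. Thus the positive rational number $h(y,y)=(y^\vee x)/b$ is a quotient of two divisors of $\pi$. Since $\pi$ is ramified, it equals $1$. Then $\lambda^{-1}yy^\vee$ is a self-adjoint idempotent with the same image as $e$, so it is $e$.
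\end{proof}

\subsection{An extension criterion}
A morphism $U\to\sS[1/\ell]$ gives a representation of $\pi_1(U)$ in $\GL(T_\ell A)/\cO_K^\times$. Its image in $\PGL_n(K_\ell)$ will be called the \emph{projective monodromy}. Recall that the characteristic polynomial over $K_\ell$ of an $\OK$-linear endomorphism of an abelian variety has coefficients in $\OK$.

\begin{lemma}\label{lem:extend}
Let $T$ be a strictly henselian regular local scheme, faithfully flat over $W$. Assume either that $\dim T=1$, or that $T$ is formally smooth over $W$ and $(m,p)\ne(4,2)$. Let $U\subset T[1/p]$ be dense and open. If the projective monodromy of $U\to\sS$ is unramified at every point of codimension one of $T$, then this morphism extends to $T$.
\end{lemma}

\begin{proof}
Consider a point of codimension one. Inertia acts by scalars and quasi-unipotently, so $A$ has potentially good reduction there. An element of inertia then induces an automorphism of the reduction, well defined up to $\cO_K^\times$, which is a scalar on the Tate module. By the fact just recalled, the scalar lies in $\cO_K^\times$.

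So the torsor $U\times_\sS\sM_\ell$ is unramified in codimension one, and is trivial by purity. A section gives an abelian scheme over $U$. Each inertia group acts on its Tate module by elements of $\cO_K^\times$ congruent to $1$ modulo $\ell$, hence trivially. The abelian scheme therefore extends in codimension one. It extends over $T[1/p]$ because abelian schemes over regular schemes of characteristic zero extend across codimension two \cite[\S4]{Gr}. The same holds for regular schemes which are formally smooth over a discrete valuation ring of ramification index at most $p-1$ \cite[Cor.~5]{VZ}. Our $W$ is either unramified or has index $2$ with $p=3$, so the abelian scheme extends over $T$. The action and the polarization extend because $T$ is normal.
\end{proof}

\section{Period maps in characteristic zero}

The line $H^{d/2+1,d/2-1}(Y)\subset L\otimes\CC$ defines the period map $\varphi\colon\sN_\CC\to\sS_\CC$. In genus four the two pencils give the same Hodge structure on $L$, so the map does descend from $\sH$ to $\sN$. We use two known results.
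\begin{enumerate}
\item The map $\varphi$ identifies the coarse space of $\sN_\CC$ with the complement in $\Gamma\backslash\mathbb B$ of the hyperplanes $\gamma^\perp$, where $\gamma\in L$ has $h(\gamma,\gamma)>0$ and $(\gamma,\gamma)=\pm2$. See \cite[Thm.~1.1]{ACT}, \cite[Thm.~3.1]{LS}, \cite[Thm.~2.5]{K3} and \cite[Thm.~1]{K4}. Writing $y=\gamma/\pi$, we see that this is the complement of $Z$.
\item This map of coarse spaces is defined over $K$ \cite[\S9]{KR}.
\end{enumerate}

\begin{lemma}\label{lem:open}
An \'etale morphism of irreducible separated Deligne--Mumford stacks which is an isomorphism over a dense open substack is an open immersion.
\end{lemma}

\begin{proof}
Its diagonal is finite and \'etale, and has degree one over a dense open substack. So the morphism is an \'etale monomorphism.
\end{proof}

\begin{proposition}\label{prop:char0}
The period map descends to an isomorphism $\varphi\colon\sN_K\to(\sS\smallsetminus Z)_K$.
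\end{proposition}

\begin{proof}
Suppose a tangent vector is killed by $\varphi$. By the infinitesimal Torelli theorems for K3 surfaces and cubic fourfolds, it deforms $Y$ trivially. Since $Y$ has no vector fields, it also deforms the covering transformation trivially, and hence the pair $(P,X)$. So it is zero, and $\varphi$ is \'etale. Both stacks have trivial generic stabilizer, so (a) and Lemma \ref{lem:open} give the result over $\CC$. By (b), $\varphi$ is defined over $K$ on a dense open subscheme. An extension to the whole stack is unique up to unique isomorphism, and therefore descends.
\end{proof}

The next lemma uses monodromy in the manner of Deligne \cite{De}.

\begin{lemma}\label{lem:galois}
Let $l$ be a prime which is not split in $K$. The projective representations of $\pi_1(B_K)$ on $V_lA$ and on $L\otimes\Q_l\subset H^d(Y,\Q_l)$ coincide.
\end{lemma}

\begin{proof}
By construction they agree on the geometric fundamental group, which is normal. So their ratio centralizes the geometric monodromy. That group has finite index in $\Gamma/\cO_K^\times$ and is Zariski dense, so its centralizer in $\PGL_n$ is trivial.
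\end{proof}

\section{Integral period maps: unramified primes}

Fix a prime with $p\nmid m$. The family $Y$ is smooth and proper over $B_W$. By Lemmas \ref{lem:galois} and \ref{lem:extend}, $\varphi$ extends over the strict local rings of $\sN$ in characteristic $p$. These extensions glue by uniqueness. Letting $p$ vary, we obtain $\varphi\colon\sN\to\sS$ over $\OK[1/m]$.

\subsection{Varieties with many nodes}
In the three cases, let $F_0$ be the form
\begin{gather*}
x_1x_2x_3-x_4x_5x_6\quad\text{on}\quad x_1+x_2+x_3=x_4+x_5+x_6,\\
x_0x_1x_2(x_0+x_1+x_2),\qquad\qquad x_0x_1(x_0+x_1)\,x_0'x_1'(x_0'+x_1').
\end{gather*}
These define the Segre cubic, four lines in the plane, and six lines on the quadric.

\begin{lemma}\label{lem:nodes}
In every characteristic, $\{F_0=0\}$ has exactly $n-1$ singular points. They are nondegenerate critical points of $F_0$, and they impose independent conditions on $H^0(P_0,\cO(m))$.
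\end{lemma}

\begin{proof}
For the curves only independence needs comment. Given a node, a suitable product of the lines which miss it vanishes at all the other nodes.

The cubic is singular where the six products $x_ix_j$, with $i\neq j$ in the same triple, are equal. This gives nine points with $x_i=x_j=1$ for some $i\le3<j$ and the other coordinates zero, and the point $(1,\dots,1)$. At the nine points the quadratic part has the form $u_1u_2-u_3u_4$. At the tenth, with $x_3=1$ and $x_j=1+u_j$, it is $(u_1-u_4-u_5)(u_2-u_4-u_5)-u_4u_5$. The values of the cubics $x_i^2x_j$, for $i\le3<j$, and of $x_1x_2x_3$ form a triangular matrix with ones on the diagonal.
\end{proof}

Take the strict henselization of the affine space $H^0(P_0,\cO(m))_W$ at the reduction of $F_0$. Trivialize $\cO(1)$ near the nodes. The universal form has a unique critical point near the $i$th node; let $s_i$ be the critical value. The discriminant locus is $s_1\cdots s_{n-1}=0$. The differential $ds_i$ is evaluation at the node, so the $s_i$ are part of a system of \'etale coordinates over $W$.

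\begin{lemma}\label{lem:notinZ}
The image $\varphi(\sN_k)$ is not contained in $Z$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the reduced discriminant in the linear system $|\cO(m)|$ on $P_0$ over $W$. Both $\Delta$ and $\Delta_k$ are irreducible, being images of projective bundles over $P_0$. By the local description, $\Delta$ is a hypersurface and $\Delta_k$ is reduced. So we can choose a line over $W$ which meets $\Delta$ in an \'etale $W$-scheme and whose generic fiber is general. Let $C$ be the complement of $\Delta$ in this line. By Zariski's theorem on fundamental groups, the projective monodromy on the geometric generic fiber of $C$ is Zariski dense. By Abhyankar's lemma and tame specialization \cite[XIII]{SGA1}, the monodromy on $C_k$ has the same image.

If $\varphi(C_k)\subset Z$, then the abelian variety at the geometric generic point of $C_k$ has a finite nonempty set of roots. They span finitely many lines in $V_\ell A$, and monodromy permutes these lines. This contradicts density.
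\end{proof}

\begin{lemma}\label{lem:etale}
The morphism $\varphi\colon\sN_W\to\sS_W$ is \'etale.
\end{lemma}

\begin{proof}
Let $T$ be obtained from the above henselization by adjoining $t_i=s_i^{1/m}$. It is formally smooth over $W$, and $F_0$ gives a section. Choose an $\OK$-embedding of $W$ in $\CC$. We first compute near the resulting complex point, in the manner of \cite{ACT}.

Over the $i$th node, $Y$ has the equation $w^m=t_i^m+q(u)$, with $q$ a nondegenerate quadratic form. This smooths an $A_{m-1}$ singularity of even dimension. Its link is a rational homology sphere, so $H_d(Y,\Q)$ is spanned by vanishing cycles and by cycles which stay away from the nodes. The monodromy around $s_i=0$ has order $m$. Hence the monodromy around $t_i=0$ is trivial, and the period map lifts holomorphically to $\mathbb B$ near $F_0$. The $i$th vanishing lattice meets $L$ in $\OK\gamma_i$, with $(\gamma_i,\gamma_i)=\pm2$. Put $y_i=\gamma_i/\pi$, so that $h(y_i,y_i)=1$.

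The Hodge line is spanned by the class of $\eta=\Omega/w^\nu$ on $Y\smallsetminus X$, where $\Omega$ generates $\omega_{P_0}(\nu)$. Locally $\eta=g(u)\,du/w^\nu$, with $g(0)\ne0$. Rescaling $u$ by $s_i^{1/2}$ and $w$ by $t_i$ gives
\[
\int_{\gamma_i}\eta=s_i^{d/2-\nu/m}\bigl(c\,g(0)+O(s_i)\bigr)=t_i\cdot(\text{unit}).
\]
Here $c$ is a nonzero multiple of the beta value $\mathrm B(d/2,1-\nu/m)$, which is not zero. The periods of $\eta$ over cycles away from the nodes are holomorphic too. So $\eta$ is a holomorphic multiple of a generator of the extended Hodge line. The multiplier divides both $t_1$ and $t_2$, and so is a unit. Therefore $y_i^\perp$ pulls back to $\{t_i=0\}$ with multiplicity one.

By Lemma \ref{lem:extend} the period map extends to $T\to\sS$. The $y_i$ are roots of $A$ at the complex point. Since $A$ and $E$ have good reduction, they are roots over the section $\Spec W$. By Lemma \ref{lem:principal} the ideal $I(y_i)$ in the local ring of $\sS$ has a generator; let $f_i$ be its pullback to $T$. By Proposition \ref{prop:char0}, the zeros of $f_i$ in characteristic zero lie on the divisors $t_j=0$. All these divisors pass through the complex point, so $f_i=p^{a_i}t_i\cdot(\text{unit})$. Since $T_k$ dominates $\sN_k$, Lemma \ref{lem:notinZ} gives $a_i=0$.

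Thus $df_1,\dots,df_{n-1}$ are independent on $T_k$, and $\varphi$ is \'etale at the generic point of $\sN_k$. It is also \'etale in characteristic zero. Its Jacobian determinant therefore has no zeros in codimension one, and hence none at all.
\end{proof}

\subsection{Proof of Theorem A}
We work over $\OK[1/m]$. By Lemmas \ref{lem:etale} and \ref{lem:open}, $\varphi$ is an open immersion. By Lemma \ref{lem:principal}, $Z$ is a divisor. The fibers of $\sS$ are irreducible, and by Lemma \ref{lem:notinZ} none lies in $Z$. So $Z$ is the closure of $Z_K$, and the open set $\varphi(\sN)$ does not meet it.

The complement of $\varphi(\sN)$ in $\sS\smallsetminus Z$ misses the generic fiber and the generic point of every closed fiber. By Lemma \ref{lem:purity}, $\varphi^{-1}$ extends to $\sS\smallsetminus Z$. Hence $\varphi$ is surjective onto it. \qed

\begin{remark}
The extension of $\varphi$ follows the strategy of \cite[Lemma 6.4]{A}. For curves in odd characteristic, the open immersion is closely related to Madapusi Pera's theorem for K3 surfaces \cite[Cor.~5.15]{MP}; see \cite[Rem.~6.5]{A}. The argument above does not use that theorem.
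\end{remark}

\section{Integral period maps: the ramified prime}

From now on $p\mid m$, so that $\pi$ is a uniformizer of $W$.

\subsection{Critical points}
In characteristic $p$, the transition functions of $\cO(m)$ are $p$th powers. So $dF$ is defined; let $\Sigma\subset P$ be its zero scheme. The cover $Y$ is purely inseparable, and is singular exactly over $\Sigma$. For $d=2$ such covers are studied in \cite{Sh,SZ}.

Consider a deformation of a Morse point over a strictly henselian local ring. Trivialize $\cO(1)$ near each point $z_i\in\Sigma$. Then $z_i$ lifts uniquely to a critical point of $F$. Let $c_i$ be the critical value; it is a unit because $X$ is smooth.

\begin{lemma}\label{lem:morse}
\begin{enumerate}
\item The Morse points form a dense open subset of $\sN_k$. Each has $n$ critical points, and over the generic point these are all conjugate.
\item At a Morse point, the ratios $c_i/c_n$ with $i<n$ are \'etale coordinates on $\sN_W$.
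\item Let $\mathsf U\subset\sN_k$ be open. Suppose that the critical points are rational over the fraction field of the strict local ring at each $k$-point of $\mathsf U$. Then every point of $\mathsf U$ is Morse.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The locus of degenerate critical points is closed and $P$ is proper, so the Morse locus is open. When $P=P_0$, the total space of $\Sigma$ is open in a vector bundle over $P_0$, and so is smooth and irreducible. It is finite over the space of smooth forms, since it misses the ample divisor $X$. It is \'etale there at any nondegenerate critical point, and so it is generically \'etale. Its degree is $c_d(\Omega^1_P(m))$, which equals $11$, $7$ and $10$ in the three cases.

(b) A class in $\mathbb H^1$ of the complex $dF\colon\cT_P\to\cO(m)$ is given by a cocycle of vector fields $\xi_{ab}$ and local sections $F'_a$ with $F'_a-F'_b=\xi_{ab}F$. It defines a first order deformation of $(P,X)$, and so a tangent vector to $\sN_k$. The derivative of $c_i$ along it is $F_a'(z_i)$. The Koszul complex of $dF$ shows that the resulting map $\mathbb H^1\to H^0(\cO_\Sigma(m))$ is surjective provided that
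\[
H^j\bigl(P,\textstyle\bigwedge^j\cT_P\otimes\cO(m-jm)\bigr)=0\qquad(2\le j\le d).
\]
For $d=2$ this group is $H^2(\cO(-1))$, which vanishes. For $\PP^4$ the groups are $H^2(\Omega^2(2))$, $H^3(\Omega^1(-1))$ and $H^4(\cO(-4))$, which vanish by Bott's formula. So the $n-1$ differentials $d(c_i/c_n)$ are independent.

(c) Suppose first that $P=P_0$. Over the strict local ring, $\Sigma$ is finite, flat, normal and generically split. It is therefore split, and the point is Morse.

It remains to show that a point on a quadric cone which is not Morse is a limit of such points on smooth quadrics. Put $b=\dim B_k$. The degenerate critical points are cut out by three equations in the family $P$, so each component of their locus has dimension at least $b-1$. Over the divisor of cones, the locus has dimension at most $b-2$. Indeed, off the exceptional curve the $2$-jet of $F$ is arbitrary. On that curve, $dF$ is an arbitrary section of the conormal bundle $\cO_{\PP^1}(2)$, and a degenerate critical point is a multiple zero of it.
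\end{proof}

\subsection{Wild inertia}
For a character $\chi$ of $\langle\zeta\rangle$ and a unit $c$, write $\chi(c)$ for the Kummer character obtained from $\chi$ and $c^{1/m}$. The next lemma is an analogue of a familiar feature of $p$-cyclic covers of the line, whose stable reductions have tails over critical points; see \cite{BBW} for Picard curves.

\begin{lemma}\label{lem:vanishing}
Let $V$ be a henselian discrete valuation ring, faithfully flat over $W$, and consider a point of $B(V)$ with Morse reduction. For $\chi\ne1$, the $\chi$-eigenspace in $H^d(Y,\overline\Q_\ell)$ of the geometric generic fiber is a direct sum of lines $\Phi_1,\dots,\Phi_n$. The Galois group permutes these lines as it permutes the critical points. Inertia acts on $\Phi_i$ by $\psi\cdot\chi(c_i)^{\pm1}$, where the character $\psi$ and the sign do not depend on $i$.
\end{lemma}

\begin{proof}
The covering group acts trivially on the special fiber of $Y$, and $Y$ is smooth over $V$ away from $\Sigma$. So the $\chi$-part of the nearby cycles is supported over $\Sigma$, and the $\chi$-part of the cohomology is the sum of its stalks $\Phi_i$.

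Now take $V$ strictly henselian. Near $z_i$, the function $F/c_i-1$ is a nondegenerate quadratic form in local coordinates, with coefficients in the strict local ring of $P$. Such a form is split. Thus $Y$ is \'etale locally
\[
w^m=c_i(1+u_1u_2+\dots+u_{d-1}u_d).
\]
This is the twist of a fixed variety by the torsor of $m$th roots of $c_i$. So each $\Phi_i$ is a fixed graded Galois module twisted by $\chi(c_i)^{\pm1}$. The $\chi$-part of the cohomology has dimension $n$ and lies in degree $d$, so the fixed module is a character.
\end{proof}

\begin{proof}[Proof of Proposition B]
An extension would make the projective monodromy unramified at the generic point of a fiber of characteristic $p$. By Lemmas \ref{lem:galois} and \ref{lem:vanishing}, $c_1/c_n$ would be an $m$th power in the strict henselization there. But its differential on the special fiber is nonzero, by Lemma \ref{lem:morse}(b).
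\end{proof}

Let $R$ be either the complete local ring of $\sN_W$ at a Morse $k$-point, or the strict henselization at the generic point of $\sN_k$. Lift $\Spec R\to\sN$ to $B$, and scale $F$ so that $c_n=1$. Put
\[
R'=R[t_1,\dots,t_{n-1}]/(t_i^m-c_i),\qquad t_n=1.
\]
By Lemma \ref{lem:morse}(b), $R'$ is a power series ring over $W$ in the first case, with the $t_i$ as \'etale coordinates. In the second case it is a discrete valuation ring with uniformizer $\pi$. Let $g_i$ multiply $t_i$ by $\zeta$ and fix the other $t_j$. The group $G=\langle g_1,\dots,g_{n-1}\rangle$ has ring of invariants $R$, and acts trivially on $R'/\pi$.

By Lemma \ref{lem:vanishing}, the projective monodromy over $R'[1/p]$ is unramified at $\pi$. So by Lemma \ref{lem:extend} the period map extends to $\Spec R'$ if $m=3$, and also if $R'$ is a discrete valuation ring.

\begin{lemma}\label{lem:frame}
Suppose the period map extends to $\Spec R'$, and let $A\in\sM(R')$ represent it. Then $G$ acts semilinearly on $A$, and $A$ has a frame $(y_i)$ over $R'/\pi$ such that $y_i$ spans $\Phi_i$. The element $g_j$ multiplies $y_j$ by $\zeta^{\pm1}$ and fixes the other $y_i$.
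\end{lemma}

\begin{proof}
The map to $\sS$ is $G$-invariant. So there are isomorphisms $g_j^*A\cong A$, well defined up to $\cO_K^\times$. They reduce to automorphisms $\bar g_j$ of $A$ over $R'/\pi$, which act on the Tate module as inertia does. By Lemmas \ref{lem:galois} and \ref{lem:vanishing}, $\bar g_j$ acts by some scalar $a$ on $\Phi_i$ for all $i\ne j$, and by $a\zeta^{\pm1}$ on $\Phi_j$. As the only multiple root of the characteristic polynomial, $a$ lies in $\cO_K^\times$. We normalize so that $a=1$. The relations of $G$ then hold modulo $\pi$, and by rigidity they hold over $R'$.

Put $e_j=(\bar g_j-1)/(\zeta^{\pm1}-1)$ for $j<n$, and $e_n=1-\sum_{j<n} e_j$. These are orthogonal self-adjoint idempotents of rank one over $K$, and each $\pi e_j$ is an endomorphism. Lemma \ref{lem:reflection} gives the frame at the geometric generic point of $R'/\pi$. The scheme of frames is finite and unramified, and $R'/\pi$ is a strictly henselian domain. So the frame is defined over $R'/\pi$.
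\end{proof}

Call a Morse $k$-point \emph{admissible} if the period map extends to $\Spec R'$ and this frame lifts to $R'/\delta$. If $m=3$, every Morse point is admissible.

\subsection{Crystalline periods}\label{ss:crys}
Let $S$ be a $\pi$-adically complete noetherian domain, flat over $W$. Let $A\in\sM(S)$, and let $\alpha=(y_i)$ be a frame over $S/\delta$. The ideal $(\delta)$ has divided powers. So by crystalline Dieudonn\'e theory \cite{BBM}, each $y_i$ induces a map $H(E)\otimes S\to H(A^\vee)$. Apply it to a fixed generator of $\Fil(E)$ and project to the Lie algebra. The result has the form $\delta\theta_i$, with $\theta_i\in\Lie A^\vee$. The $\theta_i$ lie in the kernel of $\bar\eps$, which has rank one.

Let $J$ be the ideal generated by the coordinates of the $\theta_i$. Modulo $\delta J$, the map induced by $\alpha$ respects the Hodge filtrations, and so does its transpose. They therefore induce maps of Lie algebras, and the proof of Lemma \ref{lem:trace} gives $\delta\in\delta J$. So $J=S$. Hence the $\theta_i$ generate a direct summand of rank one, which contains $\eps\Lie A^\vee$. They define a morphism
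\[
\rho=[\theta_1:\dots:\theta_n]\colon\Spec S\to\PP^{n-1}_W,
\]
compatible with base change.

After $p$ is inverted, the $y_i$ give a horizontal basis of the $\bar\zeta$-eigenspace of $H(A^\vee)$, and $\rho$ records the position of the Hodge hyperplane in that basis. Suppose that $S$ is formally smooth over $W$, and that the map to $\sS$ induces an isomorphism on continuous differentials after $p$ is inverted. Then the Kodaira--Spencer isomorphism for $\sM_K$ shows that
\begin{equation}\label{eq:KS}
\text{the Jacobian determinant of $\rho$ is invertible on }\Spec S[1/p].
\end{equation}

\begin{lemma}\label{lem:chart}
In this situation let $S\cong W[[u_1,\dots,u_{n-1}]]$. Suppose that $\rho$ is formally \'etale and that the image of $\Spec S[1/p]$ does not meet $Z$. Then $\Spec S\to\sS$ lifts to $\tS$, and identifies $S$ with the complete local ring of $\tS_W$ at a point of $\tS^{\rm sm}\smallsetminus\overline Z$.
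\end{lemma}

\begin{proof}
Let $y$ be any root of the closed fiber. The ideal $I(y)$ is principal by Lemma \ref{lem:principal}, and becomes trivial in $S[1/p]$. So it is a power of $(\pi)$. Hence the ideal of every frame is invertible, and the map lifts to $\tS$. By Lemma \ref{lem:trace}, $I(\alpha)=\delta S$.

Let $S_0\to S$ be the map from the complete local ring of $\tS_W$. In $S_0$ the ideal of $\alpha$ is principal, contains $\delta$, and generates $\delta S$. So it is $\delta S_0$, and $\rho$ is already defined on $S_0$. Since $\rho$ is formally \'etale on $S$, the map $S_0\to S$ is surjective. Both rings are domains of dimension $n$, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:local}
At an admissible point, $R'$ is the complete local ring of $\tS_W$ at a point of $\tS^{\rm sm}\smallsetminus\overline Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:char0} and Lemma \ref{lem:chart}, it suffices to show that $\rho$ is formally \'etale. Choose $a$ such that $\theta_a$ generates the summand. By Lemma \ref{lem:frame} there is a sign $\sigma$ for which all the elements $(\theta_i/\theta_a)(t_a/t_i)^\sigma$ are $G$-invariant. They are nonzero by \eqref{eq:KS}. So
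\[
\rho=[\pi^{b_1}h_1t_1^\sigma:\dots:\pi^{b_n}h_nt_n^\sigma],\qquad h_i\in R\smallsetminus\pi R,\quad b_a=0 .
\]

The number $b_i$ is the $\pi$-adic valuation of $\theta_i$. It depends only on the variety $X$ over the valuation ring $R'_{(\pi)}$ and on the critical point $z_i$. Indeed, $z_i$ determines $\Phi_i$, and $\Phi_i$ determines $y_i$ up to a unit. The valuation ring lies over the generic point of $\sN_k$, where the critical points are conjugate under the decomposition group. So the $b_i$ are equal, and all vanish.

Let $v=(h_it_i^\sigma)_i$, and let $D$ be the determinant whose rows are $v$ and the vectors $t_j\,\partial v/\partial t_j$ for $j<n$. For $f\in R$ we have $t_j\,\partial f/\partial t_j=mc_j\,\partial f/\partial c_j\equiv0\pmod\pi$. Therefore
\[
D\equiv\pm\prod_ih_it_i^\sigma\not\equiv0\pmod\pi .
\]
By \eqref{eq:KS}, $D$ is a unit in $R'[1/p]$. Since $\pi$ is prime, $D$ is a unit in $R'$.
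\end{proof}

\subsection{The inverse of the period map}
Admissible points exist. For $m=4$ this is Lemma \ref{lem:generic} below, whose proof does not use the present subsection.

The special fiber of $\sN$ defines a valuation on the common function field of $\sN$ and $\tS$. By Proposition \ref{prop:local}, its center on $\tS$ is the generic point of a connected component of the special fiber of $\tS^{\rm sm}\smallsetminus\overline Z$. This component lies in the exceptional divisor, since its generic point has a frame. Let $\sR\subset\tS$ be the union of this component and $(\sS\smallsetminus Z)[1/m]$. It is open, and smooth over $\OK$. Let $\tau$ be the inclusion.

\begin{proposition}\label{prop:kappa}
The map $\varphi^{-1}$ extends to a morphism $\kappa\colon\sR\to\sN$ which induces an open immersion of coarse spaces. Its image lies in $\sN^\circ$ and contains every admissible point.
\end{proposition}

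\begin{proof}
At an admissible point, $R'$ is a complete local ring of $\sR$, and $\varphi^{-1}$ extends over it as $\Spec R'\to\Spec R\to\sN$. Whether a map extends can be tested after completion. So, by Theorem A, $\varphi^{-1}$ is defined in codimension one on $\sR$. Lemma \ref{lem:purity} now gives $\kappa$, and its image contains the admissible points.

The induced map of normal coarse spaces is separated and birational, and it is a local isomorphism in codimension one. Its target is $\Q$-factorial. By van der Waerden's purity theorem \cite[21.12.12]{EGA}, it is an open immersion.

Let $S_2$ be the strict local ring at a $k$-point of $\sR$, and let $S_1$ be that of $\sN$ at its image. Both rings are regular. The local ring of the common coarse space is the ring of invariants of a finite group acting on $S_2$, and it lies in $S_1$. So $S_2$ is a finite Galois extension of $S_1$, \'etale after $p$ is inverted. Let $H$ be the inertia group of the prime $\pi S_2$. Then $S_2^H$ is unramified over $S_1$ in codimension one, and so equals $S_1$ by purity. Hence $\Frac(S_2/\pi)$ is purely inseparable over $\Frac(S_1/\pi)$.

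Since $A$ extends over $S_2$, the projective monodromy over $S_2[1/p]$ is trivial. By Lemma \ref{lem:vanishing} the critical points are rational over $\Frac(S_2/\pi)$, and hence over $\Frac(S_1/\pi)$. By Lemma \ref{lem:morse}(c), the image of $\kappa$ lies in $\sN^\circ$.
\end{proof}

This proves Theorem C for cubic threefolds and for curves of genus four.

\begin{remark}\label{rem:nonmorse}
Even the map to the coarse space of $\sS$ need not extend to all of $\sN$. The cubic threefold
\[
x_0^3+x_0x_1^2+x_1x_2^2+x_2x_3^2+x_3x_4^2=0
\]
is smooth over $\Z_3$. If the map were regular at its reduction, then $A$ would have potentially good, supersingular reduction, because Morse points are dense. Let $\xi$ be a primitive $16$th root of unity. The automorphism $\operatorname{diag}(1,\xi^{8},\xi^4,\xi^{-2},\xi)$ multiplies $\Omega/w^5$ by $\xi^{11}$. So $A$ has an isogeny factor $A'$ which contains the Hodge line and on which $K(\xi)$ acts. The element $\sqrt{-2}\in K(\xi)$ has trace zero over $K$, so its trace on $\Lie A'$ is $\pm2\sqrt{-2}$. Since $3$ splits in $\Q(\sqrt{-2})$, the $3$-divisible group of $A'$ would have two factors of equal height and unequal dimension. It could not be supersingular.
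\end{remark}

\section{Plane quartics in characteristic two}

Now let $m=4$ and $p=2$, so that $\zeta=i$ and $\delta=2i$. Lemma \ref{lem:extend} is available only in dimension one, and a frame modulo $\pi$ is no longer enough. We get around both difficulties by passing to a principal polarization.

\subsection{An auxiliary moduli space}
Let $A_0$ be a principally polarized $\OK$-abelian scheme of dimension $7$ over a ring $S$, such that $H=H(A_0)$ is locally free over $\OK\otimes S$. Let $\langle\,,\rangle$ be the alternating form on $H$, and put $\beta(u)=\langle u,\iota(i)u\rangle$. If $\beta(u)$ is a unit, there is an orthogonal decomposition $H=(\OK\otimes S)u\oplus H'$. With $\fl=S\bar\eps u$, the module
\begin{equation}\label{eq:fil}
\fl\oplus\eps(\fl^\perp)=S\bar\eps u\oplus\eps H'
\end{equation}
is then an $\OK$-stable Lagrangian summand, whose quotient has signature $(6,1)$. It is congruent to $\eps H$ modulo $2$.

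Let $\sK$ be the $W$-scheme of such $A_0$, with a level $\ell$ structure and a line $\fl$, locally of this form, for which \eqref{eq:fil} equals $\Fil(A_0)$. This is modelled on Kr\"amer's construction \cite{Kr}. By Grothendieck--Messing theory, lifts of a point along a square zero thickening correspond to lifts of $\fl\subset\bar\eps H$. So $\sK$ is smooth over $W$ of relative dimension $6$.

Let $e$ be a basis of $H(E)$ over $\OK\otimes W$, and let $e_1,\dots,e_7$ be its copies in $H(E^7)$. Then $\beta(e)$ is a unit, and
\begin{equation}\label{eq:square}
\beta\Bigl(\sum (a_je_j+b_j\iota(i)e_j)\Bigr)=\beta(e)\sum(a_j^2+b_j^2)\equiv\beta(e)\Bigl(\sum (a_j+b_j)\Bigr)^2\pmod2 .
\end{equation}
Taking $u=\sum a_je_j$, we see that the fiber of $\sK_k$ over $E^7$, with a fixed level structure, is $\Aff^6=\{\sum a_j=1\}$. It is a connected component of $\sK_k$. Let $C$ be the coordinate ring of the formal completion of $\sK$ along it. Since $\Fil(A_0)=\eps H$ modulo $2$, we have $A_0\cong E^7$ over $C/2$.

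\begin{lemma}\label{lem:generic}
A general Morse point is admissible. Moreover, over its ring $R'$, the polarization of $A$ is pulled back along an isogeny $A\to A_0$, where $A_0$ comes from a map $C\to R'$. The frame of $A$ is the composite $E^7\cong A_0^\vee\to A^\vee$.
\end{lemma}

\begin{proof}
It suffices to prove this when $R$ is the strict henselization at the generic point, since everything then spreads out. The action of $G$ descends the generic fiber of $A$ to $\Frac R$.

We claim that the Galois group of $\Frac R$ acts on $\ker\lambda=\Lambda^\vee/\Lambda\cong\F_2^6$ through a $2$-group. The dual of $L$ for the intersection form is $\pi^{-1}\Lambda$. So $\Lambda^\vee/\Lambda$ is a subquotient of the discriminant group of $L$, which is also that of $L^\perp\subset H^2(Y,\Z)$. This description is Galois equivariant by Lemma \ref{lem:galois}, because $2$-adic units act trivially on a module killed by $\pi$. Now $L^\perp\otimes\Q$ is spanned by the Picard group of the del Pezzo surface $w^2=F$, on which the Galois action is finite. It is the sum of the hyperplane class and the eigenspace for the quadratic character. By Lemma \ref{lem:vanishing}, squares act on that eigenspace by scalars, which must be $\pm1$. The claim follows.

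So $\ker\lambda$ contains a Galois-stable maximal isotropic subgroup. The quotient $A_0$ of $A$ by its closure is principally polarized, and inherits the action of $G$. The proof of Lemma \ref{lem:frame} gives a frame of $A_0$ modulo $\pi$. This is an isomorphism $E^7\cong A_0^\vee$, and it induces the frame of $A$. In particular $H=H(A_0)$ is free over $\OK\otimes R'$, and $\eps\Lie A_0\subset\pi\Lie A_0$.

It remains to show that $A_0$ is a point of $\sK$. The line $\fl=\Fil(A_0)\cap\bar\eps H$ is a direct summand; let $\bar\eps u$ generate it. The module $\eps(\fl^\perp)$ lies in $\Fil(A_0)$, as one checks on the generic fiber. So it suffices to show that $\beta(u)$ is a unit. The crystal identifies $H/\pi^2$ with $H(E^7)\otimes R'/\pi^2$. Since $\pi$ is a uniformizer of $R'$, \eqref{eq:square} shows that $\beta(u)$ is either a unit or divisible by $2$.

Choose $x$ with $\langle x,\bar\eps u\rangle=1$. Then $u-\beta(u)x\in\fl^\perp$. In $\Lie A_0$ we therefore have
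\[
-2i\,u=\eps u=\beta(u)\,\eps x .
\]
If $2$ divided $\beta(u)$, then $u$ would vanish in $\Lie A_0/\pi$. It would thus lie in $\eps H$ modulo $\pi$, and $\bar\eps u$ would vanish modulo $\pi$. This contradicts the choice of $u$.
\end{proof}

\subsection{A family over the exceptional divisor}
Fix a point as in Lemma \ref{lem:generic}. Let $U\subset\Aff^6$ be the open set where $a_1\cdots a_7\ne0$.

\begin{lemma}\label{lem:family}
There is a dominant morphism $U\to\sR_k$ such that the resulting family of Morse quartics over $U$ has its seven critical points defined over $U$.
\end{lemma}

\begin{proof}
We first extend $A$ from $R'$ to $C$. The formal group of $E$ is a Lubin--Tate group. So the formal group of $A_0/C$ has coordinates in which $\iota(\pi)$ is $X_j\mapsto\pi X_j+X_j^2$ modulo $2$. Substitute $X=\pi X'$ and apply Hensel's lemma. For each $c\in\F_2^7$ we get a unique section of $A_0[\pi]$ congruent to $\pi c$ modulo $\pi^2$, and these sections exhaust the generic fiber. For $c\ne0$, the union of this section and the zero section is a finite flat subgroup of order two. Modulo $\pi$ it is the constant infinitesimal subgroup with tangent vector $c$. For independent vectors $c$, the product of these subgroups maps to $A_0$ injectively on Lie algebras in characteristic two, and so embeds in $A_0$. Thus every subgroup of $\F_2^7$ has a flat closure in $A_0$, which is constant modulo $\pi$.

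Apply this to the kernel of $A_0=A_0^\vee\to A^\vee$ over $R'$. We obtain $A\in\sM(C)$, constant modulo $\pi$, with a frame $(y_j)$ modulo $2$. The map $\rho$ of \S\ref{ss:crys} is defined on $C$. Its Jacobian is not divisible by $\pi$, because $\rho$ is formally \'etale on $R'$. By \eqref{eq:KS} it is a unit.

Next we show that the only roots of $A$ modulo $\pi$ are the unit multiples of the $y_j$. Since $h$ takes values in $\pi^{-1}\OK$, any other root has the form $(vy_j+v'y_{j'})/\pi$, with units $v,v'$ and $j\neq j'$. Two distinct pairs $\{j,j'\}$ arising in this way are disjoint, as otherwise $h$ would take a value of modulus $1/2$. The reduction of $A$ is that at the generic point of $\sN_k$. So the set of such pairs is stable under a transitive group, by Lemmas \ref{lem:morse}(a) and \ref{lem:vanishing}. Since $7$ is odd, there are no such pairs.

Work modulo $2\pi$, and identify $H(A_0)$ with $H(E^7)$ using the crystal. In $\Lie A_0$ we have
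\[
\eps e_j=\frac{\langle e_j,\bar\eps u\rangle}{\beta(u)}\,\eps u=-2i\,a_ju .
\]
So the obstruction to lifting $y_j$ is $2a_j\vartheta$, for a vector $\vartheta\in\Lie A^\vee/\pi$ independent of $j$. By Lemma \ref{lem:trace}, $\vartheta$ vanishes nowhere. Hence $I(y_j)=(2)$ at every point of $U$, and no root there lifts to characteristic zero.

Lemma \ref{lem:chart} now applies at every closed point of $U$. We get a morphism from $U$ to the special fiber of $\tS^{\rm sm}\smallsetminus\overline Z$. Comparison with $R'$ shows that it sends the generic point to that of $\sR_k$. Finally, $T_\ell A$ is constant over $C$. By Lemma \ref{lem:vanishing} the critical points are rational over $k(U)$, and so the finite \'etale cover $\Sigma\to U$ is split.
\end{proof}

\subsection{End of the proof of Theorem C}
By Proposition \ref{prop:kappa}, it remains to show that every Morse quartic lies in the image of $U$.

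We recall a normal form; compare Wall \cite{Wa}. Modulo squares, any ternary quartic over $k$ can be written as $v_0x_1x_2+v_1x_2x_0+v_2x_0x_1$, where $v=M\cdot(x_0^2,x_1^2,x_2^2)^{\mathsf t}$ for a $3\times3$ matrix $M$. Its gradient is the cross product $x\times v$. At a zero of $v$ the gradient vanishes to order two, so $M$ is invertible for a Morse quartic. By Lang's theorem, the solutions of $v=x$ then form an $\F_2$-structure on $k^3$. So $\Sigma=\PP^2(\F_2)$ in suitable coordinates. In such coordinates $M$ is scalar, and the quartic is proportional to
\[
x_0x_1x_2(x_0+x_1+x_2)+\sum_{j\le j'}q_{jj'}x_j^2x_{j'}^2 .
\]
Let $U'\subset\Aff^6$ be the set of $(q_{jj'})$ for which this quartic is smooth. It is the complement of the seven distinct hyperplanes $F(z)=0$, for $z\in\PP^2(\F_2)$.

Over $U$, move four of the critical points in general position to the standard projective frame. This lifts $U\to\sN_k$ to a dominant morphism $f\colon U\to U'$. The equations of the seven hyperplanes pull back to seven independent elements of $\cO(U)^\times/k^\times$. That group is free on $a_1,\dots,a_7$. So a power of each $a_j^{\pm1}$ comes from $U'$. Since the $a_j^{\pm1}$ generate $\cO(U)$, the morphism $f$ is finite, and hence surjective. \qed

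\end{document}
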